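\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,bbm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cF}{{\cal F}}
\newcommand{\dd}{{\rm d}}
\newcommand{\one}{\mathbbm{1}}
\newcommand{\iv}[2]{\langle #1,#2\rangle}
\newcommand{\claim}[2]{\medskip\noindent{\bf #1.} {\em #2}\medskip}
\newcommand{\step}[1]{\medskip\noindent{\em #1.}}

\begin{document}

\begin{center}
{\LARGE\bf Thresholds Suffice:\\[1mm]
Mixture Representations of Consistent Scoring Functions
for Ordinal Functionals and Vectors of Them\par}
\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Regular scoring functions that are consistent for a quantile or an
expectile are mixtures of elementary threshold scores. Extensions to
other functionals have required smoothness of the score, or else a
binary outcome or a finite set of forecasts.

We determine the exact scope of the representation. The consistent
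scoring functions for an elicitable real-valued functional are mixtures
of threshold scores if and only if the functional has an intermediate
value property under mixing. The elementary scores are then unique up
to scale, and they determine the mixing measure. The outcome space is
arbitrary, the functional may be discontinuous or set-valued, and the
dependence of the score on the forecast is unrestricted. Consequently,
Murphy diagrams decide forecast dominance for all of these functionals.

For a vector of smooth functionals, every continuous consistent score is
locally a mixture of the elementary scores of the components, unless
some subvector is locally a transformed ratio of expectations with a
common denominator. This proves a local form of a conjecture of
Frongillo and Kash. For discontinuous scores the statement is false.
\end{abstract}

\section{Introduction}

A point forecast can be judged only when it is known which feature of
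the predictive distribution was requested. If that feature is a
functional $T$, the forecast $x$ and the outcome $y$ should be compared
by a scoring function $S(x,y)$ that is consistent for $T$, so that
reporting $T(F)$ minimizes the expected score under $F$ (Gneiting 2011).
There are usually many such functions, and they can disagree about which
of two forecasters is better.

Ehm et al.~(2016) explained this multiplicity for quantiles and
expectiles. Starting from the explicit forms of Savage (1971), Thomson
(1979) and Gneiting (2011), they showed in their Theorems 1a and 1b that
every regular consistent score is a unique mixture of elementary scores,
each of which uses the forecast only through its position relative to a
threshold. Two forecasts can thus be compared under all of these scores
in a single plot, the Murphy diagram.

One half of this result is known to be general. Any increasing
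identification function generates elementary scores whose mixtures are
consistent (Dawid 2016; Ziegel 2016; Jordan et al.~2022). The other
half, that there are no further consistent scores, has mostly been
approached by the first order argument of Osband (1985). The most
general results of this type are due to Lambert (2013), for finite
outcome spaces, and Steinwart et al.~(2014), for dominated families.
They concern continuous, nowhere locally constant functionals and scores
that are locally Lipschitz in the forecast. This excludes set-valued
quantiles, and it excludes the elementary scores themselves. Taggart
(2022) treats Huber functionals, for scores that are continuous and
piecewise differentiable. Descriptions free of such conditions exist in
special cases, notably for binary outcomes (Schervish 1989; Pruss 2026)
and finitely many ordered forecasts (Lambert and Shoham 2009).

We show that the representation is a consequence of order alone. Call
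$T$ {\em ordinal}\/ if it skips no forecast value as one distribution is
gradually mixed into another. For every elicitable ordinal functional
there are functions $V_\theta$, indexed by thresholds and unique up to
scale, such that the consistent scores are exactly those with
\[
S(x',y)-S(x,y)=\int_{x<\theta<x'}V_\theta(y)\,\dd H(\theta)
\]
for a nonnegative measure $H$. An explicit extra term appears at a
smallest or largest forecast value. The functions $V_\theta$ are
constructed rather than assumed, and a compactness argument takes the
place of differentiation. No other elicitable functional has such a
representation.

Section 2 states these results, and Section 3 applies them to forecast
rankings. Section 4 asks when the representation persists for a vector
of functionals, and Section 5 discusses what remains open. Proofs and
details for the examples are in the Appendices.

\section{Consistent scoring functions for ordinal functionals}

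\subsection{Consistent scoring functions}

Outcomes lie in an arbitrary measurable space. Let $\cF$ be a convex
class of probability measures on it that contains the point measures
$\delta_y$. A real function $v$ of the outcome is {\em integrable}\/ if
it is integrable under every $F\in\cF$, and then we write
$v(F)=\E_F\,v(Y)$. Positive and negative parts are denoted by $(t)_+$
and $(t)_-$.

Forecasts lie in an arbitrary set $A\subseteq\R$. We write $A^\circ$ for
$A$ with its smallest and largest elements removed, if it has any. A
{\em functional}\/ assigns a nonempty set $T(F)\subseteq A$ to each
$F\in\cF$. We take $A$ to be free of redundant values, in that
\begin{equation}\label{eq:range}
\text{for every $x\in A$ there is an $F_x\in\cF$ with $T(F_x)=\{x\}$.}
\end{equation}
For a single-valued functional this says that $A$ is its range.
Appendix B shows that the convention cannot simply be dropped.

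A {\em scoring function}\/ is a real function $S(x,y)$ such that
$S(x,\cdot)$ is integrable for each $x\in A$. Not even measurability in
$x$ is required. It is {\em consistent}\/ for $T$ if every $t\in T(F)$
minimizes $S(\cdot,F)$, for all $F\in\cF$, and {\em strictly}\/
consistent if there are no other minimizers. A functional with a
strictly consistent scoring function is {\em elicitable}. Scores that
may have infinite expectations are covered by restricting $\cF$ to the
finitely supported distributions.

\claim{Definition 1}{The functional $T$ is ordinal if, whenever
$s\in T(F)$, $t\in T(G)$, and $x\in A$ lies between $s$ and $t$, there
is a $\lambda\in[0,1]$ with $x\in T((1-\lambda)F+\lambda G)$.}

Single-valued functionals that are continuous under mixing are ordinal.
So are quantiles, including those of discrete distributions. The mode of
a variable with three ordered categories is elicitable but not ordinal.

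\subsection{Mixture representations}

A {\em threshold}\/ $\theta$ is a partition of $A$ into a nonempty lower
part and a nonempty upper part. We write $x<\theta$ or $x>\theta$
according to the part that contains $x$, and we put
$\iv{x}{x'}=\{\theta:x<\theta<x'\}$ for $x<x'$. The thresholds $x^-$ and
$x^+$ have lower parts $A\cap(-\infty,x)$ and $A\cap(-\infty,x]$,
respectively. Distinguishing them is what lets us dispense with
continuity conventions.

A threshold is {\em inner}\/ if both parts have at least two points, and
{\em outer}\/ otherwise. There are at most two outer thresholds, and
none if $A=A^\circ$. The set $\Theta$ of inner thresholds carries the
topology and the $\sigma$-field generated by the {\em intervals}\/
$\iv{x}{x'}$ with $x,x'\in A^\circ$. A measure on $\Theta$ is
{\em locally finite}\/ if it is finite on these intervals.

A {\em separator}\/ at $\theta$ is an integrable function $v$ such that
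\begin{equation}\label{eq:sep}
\begin{array}{ll}
v(F)\ge0&\text{if $T(F)$ contains a point below $\theta$,}\\
v(F)\le0&\text{if $T(F)$ contains a point above $\theta$.}
\end{array}
\end{equation}
Equivalently, the threshold score $\one(x>\theta)\,v(y)$ is consistent.

\claim{Theorem 1 (mixture representation)}{Let $T$ be elicitable and
ordinal.
\begin{itemize}
\item[\rm(a)] At every $\theta\in\Theta$ there is a nonzero separator
$V_\theta$, and every separator at $\theta$ is a nonnegative multiple of
it. The scale can be fixed so that $\theta\mapsto V_\theta(F)$ is
continuous for every $F\in\cF$.
\item[\rm(b)] A scoring function $S$ is consistent for $T$ if and only
if there are a locally finite nonnegative measure $H$ on $\Theta$ and
separators $v_\theta$ at the outer thresholds such that
\begin{equation}\label{eq:mr}
S(x',F)-S(x,F)=\int_{\iv{x}{x'}\cap\Theta}V_\theta(F)\,\dd H(\theta)
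+\sum_{\theta\in\iv{x}{x'}\setminus\Theta}v_\theta(F)
\end{equation}
for all $x<x'$ in $A$ and all $F\in\cF$. In particular, the identity
holds pointwise in $y$. Both $H$ and the $v_\theta$ are unique.
\item[\rm(c)] A locally finite measure $H$ occurs in {\rm(b)}, together
with any given outer separators, if and only if the function
$y\mapsto\int_{\iv{x}{x'}\cap\Theta}|V_\theta(y)|\,\dd H(\theta)$ is
integrable for all $x<x'$ in $A$. This condition always holds for
$x,x'\in A^\circ$.
\end{itemize}}

The outer terms are needed. For the mean of an outcome in $[0,1]$, any
nonnegative integrable penalty that vanishes at $y=0$ may be added to
the score of the forecast $x=0$. If $\cF$ is convex but lacks the point
measures, the proof still gives (\ref{eq:mr}) for every consistent score
and all $x,x'\in A^\circ$. In that case $V_\theta$ is an affine function
on $\cF$, which we do not claim to be an expectation.

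Define the {\em elementary scores}
\begin{equation}\label{eq:elem}
S_\theta(x,y)=\one(x>\theta)\,(V_\theta(y))_+
+\one(x<\theta)\,(V_\theta(y))_- ,
\end{equation}
which differ from $\one(x>\theta)V_\theta(y)$ by a function of $y$
alone. Suppose that $A=A^\circ$. Applying (\ref{eq:mr}) and
(\ref{eq:sep}) to $\delta_y$, between $x$ and a point of $T(\delta_y)$,
gives
\begin{equation}\label{eq:regret}
S(x,y)-\min_{z\in A}S(z,y)=\int_\Theta S_\theta(x,y)\,\dd H(\theta).
\end{equation}
The next result shows that this is a Choquet representation in which
every extreme ray has been identified.

\claim{Proposition 1}{Let $T$ be elicitable and ordinal, and let
$A=A^\circ$.
\begin{itemize}
\item[\rm(a)] We have $x\in T(F)$ if and only if
$V_{x^-}(F)\le0\le V_{x^+}(F)$.
\item[\rm(b)] A consistent score is strictly consistent if and only if
its mixing measure is positive on every interval.
\item[\rm(c)] Modulo functions of $y$ alone, the cone of consistent
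scores is linearly isomorphic to the cone of nondecreasing functions on
$A$ modulo constants. Its extreme rays are exactly those spanned by the
$S_\theta$.
\end{itemize}}

\subsection{Economic interpretation and examples}

Think of $\theta$ as a user who acts when the forecast lies above
$\theta$, and for whom acting costs $V_\theta(y)$ more than abstaining.
Then $S_\theta$ is this user's regret. By Theorem 1(a), the functional
leaves only one cost structure at each inner threshold, up to the unit
of money. By (\ref{eq:regret}), choosing a consistent score amounts to
choosing a population of such users.

If $A$ is an open interval, the thresholds are the $t^-$ and $t^+$ with
$t\in A$. A nondecreasing function is the sum of a left-continuous one
and its jumps from the left, so (\ref{eq:mr}) becomes
\begin{equation}\label{eq:real}
S(x',y)-S(x,y)=\int_{[x,x')}V_{t^+}(y)\,\dd H^+(t)
+\sum_{x<t\le x'}V_{t^-}(y)\,H(\{t^-\}),
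\end{equation}
with a locally finite Borel measure $H^+$ on $A$. The sum vanishes
exactly when $S$ is left-continuous in the forecast.

For example, let $\psi$ be nondecreasing, negative on $(-\infty,0)$ and
positive on $(0,\infty)$, and let $\rho(u)=\int_0^u\psi$. For finitely
supported $F$ on $\R$, let $T(F)$ be the set of minimizers of
$\E_F\,\rho(x-Y)$. The expected loss is convex, so $T$ is ordinal by
Theorem 2 below. The one-sided derivatives
$V_{t^\pm}(y)=\psi((t-y)\pm)$ are the separators, and (\ref{eq:real})
lists all consistent scores. The choices $\psi(u)=\one(u\ge0)-\alpha$
and $\psi(u)=|\one(u\ge0)-\alpha|\,u$ give the representations of Ehm et
al.~(2016), and clipping the latter gives that of Taggart (2022), now
without any regularity condition.

\subsection{Order sensitivity}

A scoring function is {\em order sensitive}\/ if, for all $x<x'$, the
difference $S(x',F)-S(x,F)$ is nonnegative when $T(F)$ has a point
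$t\le x$, and nonpositive when it has a point $t\ge x'$. This notion
shows that the hypothesis of Theorem 1 cannot be weakened.

\claim{Theorem 2 (scope of the representation)}{For an elicitable
functional $T$ the following are equivalent.
\begin{itemize}
\item[\rm(i)] $T$ is ordinal.
\item[\rm(ii)] Some strictly consistent score is order sensitive.
\item[\rm(iii)] Every consistent score is order sensitive.
\item[\rm(iv)] Every consistent score satisfies {\rm(\ref{eq:mr})} for
some separators and some nonnegative measure.
\end{itemize}}

The step from (i) to (iii) is the mixing argument of Nau (1985), Lambert
(2013) and Bellini and Bignozzi (2015). Lambert also showed that (ii)
and (iii) are equivalent for finitely many forecast values. The
substance of the theorem is that they imply (iv).

\section{Forecast rankings}

Let $A=A^\circ$, and let the point forecasts $X_1,X_2$ and the outcome
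$Y$ be random variables on a common probability space. We normalize each
consistent score by subtracting $\min_zS(z,y)$. By (\ref{eq:regret}) and
Step 5 in Appendix A2, the result is nonnegative and jointly measurable.
Following Ehm et al.~(2016), we say that $X_1$ {\em dominates}\/ $X_2$
if $\E\,S(X_1,Y)\le\E\,S(X_2,Y)$ for every normalized consistent $S$.

\claim{Corollary 1}{Let $T$ be elicitable and ordinal. Then $X_1$
dominates $X_2$ if and only if
$\E\,S_\theta(X_1,Y)\le\E\,S_\theta(X_2,Y)$ for every $\theta\in\Theta$.}

The Murphy diagram, which plots $\E\,S_\theta(X_j,Y)$ against $\theta$,
therefore accounts for every consistent score. For an empirical
distribution these curves are continuous on $\Theta$. If $A$ is an
interval, it is then enough to compare them at the thresholds $t^+$ for
a dense set of values $t$.

\section{Vector-valued functionals}

Now let $T=(T_1,\dots,T_k)$ with $k\ge2$. Sums of consistent scores for
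the components are consistent for $T$. If there are no others, the
Murphy diagrams of the components describe the joint problem as well.
Frongillo and Kash (2015) showed that ratios of expectations with a
common denominator admit other, nonseparable scores, and conjectured
that up to link functions these are the only such functionals. Fissler
and Ziegel (2016) found nonseparable scores for value at risk and
expected shortfall, where one component is not elicitable. For
elicitable components they proved separability under differentiability
of the expected score and an additional condition on the identification
functions. We give a necessary and sufficient condition.

In this section $\cF$ is convex and need not contain the point measures.
Each $T_i$ is single-valued, takes values in an open interval $A_i$, and
has a scoring function $S_i$ whose expected scores are infinitely
differentiable. Writing $V_i(t,F)=\partial_tS_i(t,F)$, with primes for
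further derivatives in $t$, we assume that
\begin{equation}\label{eq:smooth}
V_i(t,F)\text{ has the sign of }t-T_i(F),\qquad V_i'(T_i(F),F)>0.
\end{equation}
Forecasts lie in $A_1\times\dots\times A_k$, and $\Omega$ denotes the
interior of the range of $T$. A score $S$ for $T$ is {\em continuous}\/
or {\em smooth}\/ if every $S(\cdot,F)$ is. It is {\em separable}\/ on
an open box if every $S(\cdot,F)$ is a sum of functions of single
coordinates there.

\claim{Definition 2}{A set $J$ of at least two indices is a ratio block
at $x\in\Omega$ if there are integrable functions $p=(p_j)_{j\in J}$ and
$q$, and a diffeomorphism $r$ from a neighborhood of $x_J$ onto an open
subset of $\R^J$, such that for all $z$ in that neighborhood and all
$F\in\cF$,
\[
T_J(F)=z\iff p(F)=r(z)\,q(F).
\]}

For such $F$ we have $q(F)\ne0$, as $T_J$ is single-valued. Thus
$T_J=r^{-1}(\E\,p/\E\,q)$ near $x_J$. Lemma 1 in Appendix A4 turns the
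definition into a dimension count.

\claim{Theorem 3 (vectors)}{The following are equivalent.
\begin{itemize}
\item[\rm(i)] There is no ratio block at any point of $\Omega$.
\item[\rm(ii)] For every continuous consistent score $S$ and every open
box $B\subseteq\Omega$ there are unique nonnegative measures $H_i$
without atoms on the sides of $B$ such that
\begin{equation}\label{eq:vec}
S(x',F)-S(x,F)=\sum_{i=1}^k\int_{x_i}^{x_i'}V_i(t,F)\,\dd H_i(t)
\qquad(x,x'\in B,\ F\in\cF).
\end{equation}
\item[\rm(iii)] Every smooth, strictly consistent score is separable on
every open box in $\Omega$.
\end{itemize}}

Condition (i) holds for any vector of distinct quantiles and expectiles,
on the distributions with finite variance and a positive smooth density
(Appendix B). In contrast to Theorem 1, some regularity of the score is
indispensable here.

\claim{Proposition 2}{There is a pair $T=(T_1,T_2)$ that satisfies
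{\rm(\ref{eq:smooth})}, has range $\R^2$ and no ratio block, and admits
a discontinuous, strictly consistent score that is not separable, even
after modification on a null set of forecasts.}

\section{Discussion}

For real-valued functionals, Theorems 1 and 2 give a complete answer.
Threshold scores generate all consistent scores exactly when the
functional is ordinal. The special features of quantiles and expectiles
serve only to make the separators explicit.

For vectors, Theorem 3 shows that ratios of expectations are the only
source of continuous nonseparable scores. They include probability
forecasts for three or more categories, where Ehm et al.~(2016) noted
that the results of Johansen (1974) and Bronshtein (1978) stand in the
way of a small family of extremal scores. Theorem 3 is less complete
than Theorem 1 in two respects. It concerns boxes in the interior of the
range, and it assumes that the components are smooth. We do not know
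whether an analogue holds for components that are merely continuous.
Nor have we classified the discontinuous scores whose existence is shown
in Proposition 2.

\section*{References}

\begin{list}{}{\leftmargin 7mm\itemindent -7mm\itemsep 0mm}
\item Bellini, F. and Bignozzi, V. (2015) On elicitable risk measures.
{\em Quantitative Finance}, 15, 725--733.
\item Bronshtein, E. M. (1978) Extremal convex functions.
{\em Siberian Mathematical Journal}, 19, 6--12.
\item Dawid, A. P. (2016) Contribution to the discussion of Ehm et
al.~(2016).
\item Ehm, W., Gneiting, T., Jordan, A. and Kr\"uger, F. (2016) Of
quantiles and expectiles: Consistent scoring functions, Choquet
representations and forecast rankings (with discussion). {\em Journal of
the Royal Statistical Society Series B}, 78, 505--562. arXiv:1503.08195.
\item Fissler, T. and Ziegel, J. F. (2016) Higher order elicitability
and Osband's principle. {\em Annals of Statistics}, 44, 1680--1707. For
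corrections see arXiv:1901.08826.
\item Frongillo, R. and Kash, I. A. (2015) Vector-valued property
elicitation. {\em Proceedings of Machine Learning Research}, 40,
710--727.
\item Gneiting, T. (2011) Making and evaluating point forecasts.
{\em Journal of the American Statistical Association}, 106, 746--762.
\item Johansen, S. (1974) The extremal convex functions.
{\em Mathematica Scandinavica}, 34, 61--68.
\item Jordan, A. I., M\"uhlemann, A. and Ziegel, J. F. (2022)
Characterizing the optimal solutions to the isotonic regression problem
for identifiable functionals. {\em Annals of the Institute of
Statistical Mathematics}, 74, 489--514.
\item Lambert, N. S. (2013) Elicitation and evaluation of statistical
forecasts. Working paper, Stanford University.
\item Lambert, N. and Shoham, Y. (2009) Eliciting truthful answers to
multiple-choice questions. {\em Proceedings of the 10th ACM Conference
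on Electronic Commerce}, 109--118.
\item Nau, R. F. (1985) Should scoring rules be `effective'?
{\em Management Science}, 31, 527--535.
\item Osband, K. H. (1985) {\em Providing Incentives for Better Cost
Forecasting}. PhD thesis, University of California, Berkeley.
\item Pruss, A. R. (2026) A simple integral representation of
single-event scoring rules. Preprint, arXiv:2603.00750.
\item Savage, L. J. (1971) Elicitation of personal probabilities and
expectations. {\em Journal of the American Statistical Association}, 66,
783--801.
\item Schervish, M. J. (1989) A general method for comparing probability
assessors. {\em Annals of Statistics}, 17, 1856--1879.
\item Steinwart, I., Pasin, C., Williamson, R. C. and Zhang, S. (2014)
Elicitation and identification of properties. {\em Proceedings of
Machine Learning Research}, 35, 482--526.
\item Taggart, R. J. (2022) Point forecasting and forecast evaluation
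with generalized Huber loss. {\em Electronic Journal of Statistics}, 16,
201--231.
\item Thomson, W. (1979) Eliciting production possibilities from a
well-informed manager. {\em Journal of Economic Theory}, 20, 360--380.
\item Ziegel, J. F. (2016) Contribution to the discussion of Ehm et
al.~(2016).
\end{list}

\section*{Appendix A: Proofs}

In A1 to A3, $S^0$ is a strictly consistent score. For $I=\iv{x}{x'}$ we
put $D_I=S(x',\cdot)-S(x,\cdot)$, and we define $D^0_I$ from $S^0$ in
the same way.

\subsection*{A1 \: Proof of Theorem 2}

{\em {\rm(i)} implies {\rm(iii)}.} Let $S$ be consistent, let
$t\in T(F)$ with $t\le x<x'$, and put $I=\iv{x}{x'}$. Some mixture
$G=(1-\lambda)F+\lambda F_{x'}$ has $x\in T(G)$, and $\lambda<1$ by
(\ref{eq:range}). Consistency gives $D_I(G)\ge0\ge D_I(F_{x'})$, so
$D_I(F)\ge0$. The case $t\ge x'$ is symmetric. This argument uses
neither elicitability nor point measures.

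{\em {\rm(ii)} implies {\rm(i)}.} Let $S^0$ be order sensitive. Then any
point of $A$ between two minimizers is a minimizer. Suppose that
$s\in T(F)$, $t\in T(G)$ and $s<x<t$, but that $x\notin T(G_\lambda)$
for all $G_\lambda=(1-\lambda)F+\lambda G$. Each $T(G_\lambda)$ then
lies entirely on one side of $x$. If $z\in T(G_\lambda)$, the inequality
$S^0(z,G_\mu)<S^0(x,G_\mu)$ holds at $\mu=\lambda$, hence for nearby
$\mu$. By order sensitivity, $T(G_\mu)$ lies on the same side of $x$ as
$z$. So the side is locally constant on $[0,1]$, although it differs at
the two ends, a contradiction.

Clearly (iii) implies (ii). Statement (iv) implies (iii) by
(\ref{eq:sep}). Finally, (i) implies (iv) by Theorem 1, whose proof uses
only the first implication above.

\subsection*{A2 \: Proof of Theorem 1}

For $I=\iv{x}{x'}$ let $C_I$ be the cone of affine functions $u$ on
$\cF$ such that $u(F)\ge0$ if $T(F)$ has a point $t\le x$, and
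$u(F)\le0$ if it has a point $t\ge x'$. These cones increase with $I$,
and $D_I\in C_I$ for every consistent $S$ by A1.

Identifying a threshold with the indicator of its lower part makes each
interval a closed subset of $\{0,1\}^A$, with the induced topology.
Intervals are therefore compact as well as open. The set $\Theta$ is a
disjoint union of countably many adjacent intervals, which we call
{\em windows}, such that each interval meets only finitely many of them.
It suffices to construct $V_\theta$ and $H$ on one window
$W=\iv{a}{b}$, where $a,b\in A^\circ$.

\step{Step 1: A uniform bound} Choose $a'<a$ and $b'>b$ in $A$, and put
\[
P=F_{a'},\qquad Q=F_{b'},\qquad
w=D^0_{\iv{a'}{a}},\qquad w'=-D^0_{\iv{b}{b'}}.
\]
Strict consistency gives $w(P)>0$ and $w'(Q)>0$. Let $u\in C_W$. If
$w(F)>0$, then $T(F)$ has no point $t\ge a$, so it has a point below
$a$, and $u(F)\ge0$. For $G\in\cF$ and $c>(w(G))_-/w(P)$ this applies to
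$F=(G+cP)/(1+c)$ and gives $u(G)\ge-c\,u(P)$. Arguing in the same way
with $w'$ and $Q$, we obtain
\begin{equation}\label{eq:bound}
-u(P)\,\frac{(w(G))_-}{w(P)}\;\le\;u(G)\;\le\;
-u(Q)\,\frac{(w'(G))_-}{w'(Q)}.
\end{equation}
We have $u(P)\ge0\ge u(Q)$. Put $\|u\|=u(P)-u(Q)$, which is additive on
$C_W$. Then
\begin{equation}\label{eq:M}
|u(G)|\le\|u\|\,M(G),\qquad
M(G)=\frac{|w(G)|}{w(P)}+\frac{|w'(G)|}{w'(Q)}.
\end{equation}
In particular, $\|u\|=0$ implies $u=0$. Taking $G=Q$ and $G=P$ in
(\ref{eq:bound}) shows that $u(P)=0$ if and only if $u(Q)=0$. Hence
$u(P)>0>u(Q)$ for every nonzero $u\in C_W$.

\step{Step 2: Uniqueness at a threshold} For $\theta\in W$ let
$C_\theta$ be the intersection of the $C_I$ with
$\theta\in I\subseteq W$. It consists of the affine functions that
satisfy (\ref{eq:sep}). Let $u,v\in C_\theta$ with $\|u\|=\|v\|=1$.
Since $T(F)$ is nonempty, $u(F)$ and $v(F)$ never have strictly opposite
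signs. Along the segment from $P$ to $Q$ both functions have slope $-1$
and an interior zero. The zeros must coincide, so $u=v$ at $P$ and at
$Q$. If $u(G)\ne v(G)$ for some $G$, choose $c,c'\ge0$ with
\[
c\,u(P)+c'\,u(Q)=-\tfrac12\,(u(G)+v(G)).
\]
Then $u$ and $v$ have strictly opposite signs at
$(G+cP+c'Q)/(1+c+c')$, which is impossible. Thus $u=v$.

\step{Step 3: Existence and continuity} For $I=\iv{x}{x'}\subseteq W$
let $K_I=\{u\in C_I:\|u\|=1\}$. By (\ref{eq:M}) and Tychonoff's theorem,
$K_I$ is compact under pointwise convergence on $\cF$. It contains
$D^0_I/\|D^0_I\|$, because $D^0_I(F_x)>0$. The sets $K_I$ with
$I\ni\theta$ form a downward directed family, so their intersection is
nonempty. By Step 2 it is a single point, which we call $V_\theta$.
Compactness now shows that for each $G\in\cF$ and $\epsilon>0$ there is
an interval $I\ni\theta$ with
\begin{equation}\label{eq:shrink}
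|u(G)-V_\theta(G)|<\epsilon\qquad\text{for all }u\in K_I.
\end{equation}
As $V_\eta\in K_I$ for $\eta\in I$, the map $\theta\mapsto V_\theta(G)$
is continuous. It is a uniform limit of step functions on $W$, hence
measurable.

\step{Step 4: $V_\theta$ is an expectation} Since $A\subseteq\R$, there
are decreasing intervals $I_n\subseteq W$ that form a neighborhood base
at $\theta$. The integrable functions $u_n=D^0_{I_n}/\|D^0_{I_n}\|$
satisfy $u_n(G)\to V_\theta(G)$ for all $G$, by (\ref{eq:shrink}). In
particular $u_n(y)\to V_\theta(y):=V_\theta(\delta_y)$. By (\ref{eq:M})
they are dominated by the integrable function $y\mapsto M(\delta_y)$.
Hence $V_\theta(y)$ is integrable, with expectation $V_\theta(G)$ under
$G$. This proves (a). Any other continuous scaling differs from ours by
a positive continuous factor, which can be absorbed into $H$.

\step{Step 5: Measures on $\Theta$} Let $g$ be nondecreasing on
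$A^\circ$. If $g(x)\le s<g(x')$ for some $x,x'\in A^\circ$, let
$\theta(s)$ be the inner threshold that divides $A^\circ$ into
$\{g\le s\}$ and $\{g>s\}$. The image $H$ of Lebesgue measure under
$s\mapsto\theta(s)$ satisfies
\begin{equation}\label{eq:g}
H(\iv{x}{x'})=g(x')-g(x).
\end{equation}
(Pruss (2026) uses such a level set decomposition for binary outcomes.)
A locally finite measure is determined by its values on intervals, so
every such measure arises in this way. The map $s\mapsto\theta(s)$ is
right-continuous. Therefore $V_{\theta(s)}(y)$ is right-continuous in
$s$ and measurable in $y$, hence jointly measurable. As
$\one(x>\theta(s))=\one(g(x)>s)$, the function $S_{\theta(s)}(x,y)$ is
jointly measurable in $(s,x,y)$. The theorems of Fubini and Tonelli are
always applied in this parameterization.

\step{Step 6: The representation on $A^\circ$} Let $S$ be consistent.
The numbers $H(I)=\|D_I\|$, for $I\subseteq W$, are nonnegative and
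additive over adjacent intervals. By Step 5 they define a measure. Fix
$I$, $G$ and $\epsilon$. By compactness, finitely many intervals of the
kind in (\ref{eq:shrink}) cover $I$. Their end points divide $I$ into
adjacent intervals $I_1,\dots,I_n$ such that $u(G)$ varies by at most
$2\epsilon$ over each $K_{I_m}$. Now $D_{I_m}\in H(I_m)K_{I_m}$, also
when $H(I_m)=0$, and $V_\theta\in K_{I_m}$ for $\theta\in I_m$. Thus
\[
\Big|D_{I_m}(G)-\int_{I_m}V_\theta(G)\,\dd H(\theta)\Big|
\le2\epsilon\,H(I_m).
\]
Summing over $m$ and letting $\epsilon\to0$ gives (\ref{eq:mr}) on $W$,
and so for all $x,x'\in A^\circ$. Evaluating (\ref{eq:mr}) at $P$ and
$Q$ forces $H(I)=\|D_I\|$, which proves uniqueness. Apart from Step 4
and the joint measurability in Step 5, point measures have not been
used.

\step{Step 7: End points} If $A^\circ$ is empty, then $A$ has at most
two points and the only increment of $S$ is a separator. Otherwise
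suppose that $a_0=\min A$ exists. Fix $b\in A^\circ$, and define $Q$ and
$w'$ as in Step 1. The upper bound in (\ref{eq:bound}) does not involve
$a$ or $P$, so it holds for $u=V_\theta$ at every inner threshold below
$b$. For $x\in A^\circ$ with $x<b$, order sensitivity gives
\[
\int_{\iv{x}{b}}-V_\theta(Q)\,\dd H(\theta)=S(x,Q)-S(b,Q)
\le S(a_0,Q)-S(b,Q).
\]
Hence $\int_{\iv{x}{b}}(V_\theta(y))_+\,\dd H(\theta)\le c\,|w'(y)|$,
with $c$ independent of $x$. Consequently,
\[
\E_F\int_{\iv{x}{b}}(V_\theta(Y))_-\,\dd H(\theta)
\le c\,\E_F|w'(Y)|+S(x,F)-S(b,F).
\]
The right-hand side is bounded in $x$, because order sensitivity implies
$S(x,F)\le\max\{S(a_0,F),S(b,F)\}$. By monotone convergence, the
integrability condition in (c) holds for the pair $a_0,b$. Put
\[
v(y)=S(b,y)-S(a_0,y)-\int_{\iv{a_0}{b}\cap\Theta}V_\theta(y)\,\dd H(\theta).
\]
Then $v(F)$ is the limit of $D_{\iv{a_0}{x}}(F)$ as $x$ decreases
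through $A^\circ$, or its last value if $A^\circ$ has a minimum. These
differences are nonnegative if $a_0\in T(F)$, and eventually nonpositive
if $T(F)$ has a point above $a_0$. So $v$ is a separator at $a_0^+$, and
it is the only possible choice in (\ref{eq:mr}). A largest element is
treated symmetrically.

\step{Step 8: Sufficiency} By (\ref{eq:sep}), any score that satisfies
(\ref{eq:mr}) is order sensitive, hence consistent. Given $H$ and outer
separators as in (c), set $S(x_0,\cdot)=0$ at some $x_0\in A$ and define
$S$ by the pointwise form of (\ref{eq:mr}). Fubini's theorem yields
(\ref{eq:mr}) for all $F$. For $x,x'\in A^\circ$ the condition in (c)
follows from $|V_\theta(y)|\le M(\delta_y)$ on each window. For end
points it is necessary by Step 7.

\subsection*{A3 \: Proof of Proposition 1 and Corollary 1}

If $x\in T(F)$, the inequalities in (a) follow from (\ref{eq:sep}).
Suppose that $x\notin T(F)$ and that $t\in T(F)$ with $t<x$, the other
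case being symmetric. Choose $Q$ with $V_{x^-}(Q)<0$. We have
$D^0_{\iv{t}{x}}(F)>0$, and this persists at
$G=(1-\epsilon)F+\epsilon Q$ for small $\epsilon>0$. Then $T(G)$ lies
below $x$, so $V_{x^-}(G)\ge0$, and therefore $V_{x^-}(F)>0$. This
proves (a).

In the same situation, $V_\theta(F)$ is nonnegative on $\iv{t}{x}$ and,
by continuity, positive on a subinterval. If $H$ is positive on all
intervals, it follows that $S(x,F)>S(t,F)$. Conversely,
$H(\iv{x}{x'})=0$ gives $S(x,F_x)=S(x',F_x)$. This proves (b).

The isomorphism in (c) is given by Theorem 1 and (\ref{eq:g}). If $g$
takes values on both sides of one of its values $c$, then
$g=\min(g,c)+(g-c)_+$ is a nontrivial decomposition. If $g$ takes
exactly two values, any nondecreasing summands are constant where $g$
is, so $g$ spans an extreme ray. These functions correspond to the point
masses on $\Theta$.

In Corollary 1, necessity holds because each $S_\theta$ is consistent
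and normalized. Sufficiency follows from (\ref{eq:regret}) and Tonelli's
theorem.

\subsection*{A4 \: Proof of Theorem 3}

We regard $V_i=V_i(x_i,\cdot)$ and its derivatives as affine functions
on $\cF$ that depend on $x$. We begin with three facts.

\step{Independence} At $x\in\Omega$ the vector $(V_i(x_i,F))_i$ takes
every strict sign pattern as $F$ varies. Its range is convex and thus
contains a neighborhood of zero. So $V_1,\dots,V_k$ are linearly
independent. They remain so when any one $V_l'$ is added, as is seen by
evaluating at an $F$ with $T(F)=x$.

\step{Coefficients} Suppose that finitely many affine functions depend
smoothly on $x$ and are independent at one point. Evaluating them at
suitable members of $\cF$ gives a square matrix that is invertible near
that point. This has two local consequences. A linear relation among
them, with generalized functions (Schwartz distributions) as
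coefficients, must be trivial. And if another smooth family lies in
their span on some set, its coefficients are restrictions of smooth
functions.

\step{Sections} Fix an index set $J$ and a point of $\Omega$. Choose
$G_0,\dots,G_{|J|}\in\cF$ such that the vectors $V_J(x,G_m)$ span a
simplex with zero in its interior, for all $x$ in the closure of a small
box around that point. Let $a_m(x,v)$ be the barycentric coordinates of
$v\in\R^J$. For $G\in\cF$ and small $\epsilon=\epsilon(G)>0$, both
\begin{equation}\label{eq:sections}
F^x=\sum_ma_m(x,0)\,G_m\quad\text{and}\quad
F^x+\epsilon\Big(G-\sum_ma_m(x,V_J(x,G))\,G_m\Big)
\end{equation}
belong to $\cF$ and have $T_J=x_J$, throughout the box. An affine
function $L$ that vanishes at both satisfies
\begin{equation}\label{eq:L}
L(G)=\sum_m\big(a_m(x,V_J(x,G))-a_m(x,0)\big)\,L(G_m),
\end{equation}
which is linear in $V_J(x,G)$.

\claim{Lemma 1}{A set $J$ with $|J|\ge2$ is a ratio block at
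$x\in\Omega$ if and only if the functions $V_j(t,\cdot)$, for $j\in J$
and $t$ near $x_j$, lie in a space of dimension $|J|+1$. In that case
$p-r(z)q=N(z)V_J(z,\cdot)$ for a smooth invertible matrix $N$.}

{\em Proof.} Let $J$ be a ratio block. The components of $p-r(z)q$
vanish wherever $T_J=z$, so (\ref{eq:L}) provides a smooth matrix
$N(z)$. If $N(z)\xi=0$ with $\xi\ne0$, choose $F$ such that $V_J(z,F)$
is a nonzero multiple of $\xi$. This contradicts Definition 2. So $N$ is
invertible, and each $V_j(z_j,\cdot)$ lies in the span of $p$ and $q$.

Conversely, let $U$ be the span of the functions in the lemma.
Finite-dimensional spaces of functions are closed under pointwise
limits. Hence $U$ contains the $V_j'(x_j,\cdot)$ and has dimension
exactly $|J|+1$. For the same reason it is spanned by increments of the
$S_j$, so its members are expectations of integrable functions. Extend
$p_j=V_j(x_j,\cdot)$, $j\in J$, to a basis by a function $q$, and write
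$V_J(z,\cdot)=\beta(z)p+\gamma(z)q$. Here $\beta(x_J)$ is the identity
and $\gamma(x_J)=0$. Each $\gamma_j$ depends on $z_j$ only, and
$\gamma_j'(x_j)\ne0$ by independence. Thus $r=-\beta^{-1}\gamma$ is a
local diffeomorphism, and $V_J=\beta\,(p-rq)$. \hfill$\Box$

\medskip
It is clear that (ii) implies (iii). Steps 1 to 4 show that (i) implies
(ii), and Step 5 shows that (iii) implies (i). The first step is a weak
form of the first and second order conditions of Osband (1985) and
Fissler and Ziegel (2016).

\step{Step 1: Osband's principle for continuous scores} Let $S$ be
continuous and consistent. Let $G^x=\sum_mc_m(x)\tilde G_m$ be a finite
mixture with smooth weights and $T(G^x)=x$. By consistency,
\[
S(z,G^z)-S(z,G^x)\le S(z,G^z)-S(x,G^x)\le S(x,G^z)-S(x,G^x).
\]
By continuity, $S(x,G^x)$ is therefore differentiable, with partial
derivatives $\sum_m\partial_ic_m(x)\,S(x,\tilde G_m)$. The product rule
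gives $\sum_mc_m\,\partial_iS(\cdot,\tilde G_m)=0$ in the sense of
generalized functions. Apply this to (\ref{eq:sections}) with
$J=\{1,\dots,k\}$. The computation in (\ref{eq:L}) yields
\begin{equation}\label{eq:osband}
\partial_iS(\cdot,G)=\sum_jh_{ij}\,V_j(x_j,G)\qquad(G\in\cF),
\end{equation}
with generalized functions $h_{ij}$ that do not depend on $G$. They are
locally unique, so they are defined on all of $\Omega$. For $i\ne l$,
equality of mixed derivatives gives
\begin{equation}\label{eq:sym}
\sum_j(\partial_lh_{ij}-\partial_ih_{lj})\,V_j+h_{il}V_l'-h_{li}V_i'=0.
\end{equation}
It follows that $h_{il}$ and $h_{li}$ have the same support, and that
$V_1,\dots,V_k,V_i',V_l'$ are linearly dependent at each of its points.
Let $\Sigma$ be the union of these supports over all $i\ne l$. A
{\em portion}\/ is a nonempty intersection of $\Sigma$ with an open box
in $\Omega$.

\step{Step 2: Thin sets are removable} Suppose that, in an open box, a
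dense set of the lines in direction $l$ meet $\Sigma$ in locally finite
sets. We claim that $h_{lj}=h_{jl}=0$ in the box for all $j\ne l$.

The claim is local, so we may assume that some $V_l(x_l,G_*)$ has no
zero in the box. For $G\in\cF$ put $c(x_l)=V_l(x_l,G)/V_l(x_l,G_*)$ and
$\xi=S(\cdot,G)-c\,S(\cdot,G_*)$. By (\ref{eq:osband}),
\begin{equation}\label{eq:xi}
\partial_l\xi+c'\,S(\cdot,G_*)
=\sum_{j\ne l}h_{lj}\big(V_j(x_j,G)-c\,V_j(x_j,G_*)\big).
\end{equation}
Off $\Sigma$ the right-hand side vanishes, so there $\xi$ has the
continuous classical derivative $-c'S(\cdot,G_*)$ in direction $l$. As
$\xi$ is continuous, it is a primitive of this function along each line
of the dense set, and hence along every line. So (\ref{eq:xi}) vanishes
on the whole box. This is a linear relation among $V_1,\dots,V_k$, valid
for all $G$, in which $V_j$ has the coefficient $h_{lj}$ for $j\ne l$.
The claim follows.

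There are two consequences.
\begin{itemize}
\item[(A)] If a smooth function on a box vanishes on the portion in that
box, so do its partial derivatives. Otherwise a smaller portion would
lie in a smooth hypersurface. By Sard's theorem, applied to the
coordinate projections of the hypersurface, the claim would apply in
every direction, and that portion would be empty.
\item[(B)] No portion lies in a set $\{x:x_j\in Z\}$ with $Z$ closed and
nowhere dense. Otherwise the claim would apply in every direction
$l\ne j$, which again covers all off-diagonal entries.
\end{itemize}

\step{Step 3: A nonempty $\Sigma$ produces a ratio block} As $\Sigma$ is
a finite union of relatively closed sets, some portion lies in one of
them, say the support of $h_{12}$. Choose $J\supseteq\{1,2\}$ of minimal
size such that the functions $V_j$, $j\in J$, together with $V_1'$ and
$V_2'$ are dependent throughout some portion. After shrinking that
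portion we have on it
\begin{equation}\label{eq:circuit}
V_2'=c\,V_1'+\sum_{j\in J}c_jV_j,
\end{equation}
with coefficients that are smooth on the box. Independence gives
$c\ne0$. For $j\in J\setminus\{1,2\}$, minimality prevents $c_j$ from
vanishing on any smaller portion. Shrinking again, we may assume that
these $c_j$ have no zeros.

Let $U(x)$ be the space with basis $V_1'$ and $V_j$, $j\in J$. By (A) we
may differentiate (\ref{eq:circuit}) on the portion. The derivative in
$x_j$ gives $V_j'\in U(x)$ for $j\in J\setminus\{1,2\}$, and the
derivative in $x_1$ gives $V_1''\in U(x)$. Together with
(\ref{eq:circuit}), this shows that all partial derivatives of the basis
lie in $U(x)$. If $V_j^{(n)}\in U(x)$ on the portion, we expand it in
the basis and differentiate in $x_j$, again by (A). By induction,
\begin{equation}\label{eq:jets}
V_j^{(n)}(x_j,\cdot)\in U(x)\qquad(j\in J,\ n\ge0)
\end{equation}
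at every point of the portion.

The ranks of $(V_j,\dots,V_j^{(n)})(t,\cdot)$, for $0\le n\le k+1$, are
bounded, integer-valued and lower semicontinuous in $t$. So they are all
locally constant on a dense open set $O_j\subseteq A_j$. By repeated use
of (B), the portion has a point $x$ with $x_j\in O_j$ for all $j\in J$.
Since $\dim U(x)\le k+1$, there is a least $n\le k+1$ for which
$V_j,\dots,V_j^{(n)}$ are dependent at $x_j$. By constancy of the ranks,
$V_j^{(n)}$ is a combination of the lower derivatives near $x_j$, with
smooth coefficients. All the functions $V_j(\cdot,G)$ thus solve the
same linear differential equation of order $n$. Hence $V_j(t,\cdot)$
lies in the span of the $V_j^{(m)}(x_j,\cdot)$, $m<n$, for $t$ near
$x_j$. By (\ref{eq:jets}) and Lemma 1, $J$ is a ratio block at $x$.

\step{Step 4: The representation} Under (i), Step 3 shows that $\Sigma$
is empty. Then $\partial_iS=h_{ii}V_i$, and equality of mixed
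derivatives gives $(\partial_lh_{ii})V_i=(\partial_ih_{ll})V_l$ for
$i\ne l$. Both sides vanish by independence. On a box
$B\subseteq\Omega$, therefore, $h_{ii}$ depends on $x_i$ only and $S$ is
separable.

Freezing all coordinates but $x_i$ now gives a consistent score for
$T_i$ on the class $T^{-1}(B)$. By (\ref{eq:smooth}) this class is
convex and $T_i$ is ordinal on it. By A1, the expected score is
nondecreasing to the right of $T_i(F)$, where $V_i(\cdot,F)>0$. Since
$T_i(F)$ can be any point of the $i$th side of $B$, it follows that
$h_{ii}$ is a nonnegative measure $H_i$. It has no atoms because $S$ is
continuous. This proves (\ref{eq:vec}), and $H_i$ is unique because
$h_{ii}$ is.

\step{Step 5: A ratio block produces a nonseparable score} Let $J$ be a
ratio block at $x$, and let $B\subseteq\Omega$ be a small open box
around $x$, with projection $B_J$. Take a smooth function $\phi$ with
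compact support in $r(B_J)$ and $\phi(r(x_J))=1$. Put
\[
R(z,y)=\phi(r(z))\,q(y)+\nabla\phi(r(z))\cdot\big(p(y)-r(z)q(y)\big)
\]
for $z\in B_J$, and $R=0$ elsewhere. Then
$\partial_iR=\partial_i(\nabla\phi\circ r)\cdot(p-rq)$. By Lemma 1,
$\nabla R(z,F)=\Gamma(z)V_J(z,F)$ for a smooth, compactly supported
matrix $\Gamma$. Choose $\epsilon>0$ such that
${\rm Id}+\epsilon\Gamma$ is invertible everywhere. The only critical
point of
\[
z\mapsto\sum_{j\in J}S_j(z_j,F)+\epsilon R(z,F)
\]
is then $T_J(F)$. Consider any compact box whose interior contains
$T_J(F)$ and the support of $\phi\circ r$. By (\ref{eq:smooth}), the
minimum over this box is not attained on its boundary. So $T_J(F)$ is
the unique global minimizer, and $\sum_{i=1}^kS_i+\epsilon R$ is smooth
and strictly consistent for $T$.

If this score were separable on $B$, then $R(\cdot,F)$ would be a
separable, compactly supported function of at least two variables, and
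hence zero. But $R(x_J,F)=q(F)\ne0$ when $T(F)=x$. So (iii) fails.

\section*{Appendix B: Details for the examples}

{\em Redundant forecast values.} Let $T$ be the set-valued median of an
outcome in $\{0,1\}$, and let $A=[0,1]$. This functional is elicitable
and ordinal, but it violates (\ref{eq:range}). The score
$g(x)(\one(y=0)-1/2)$ is consistent whenever $g(0)\le g\le g(1)$. If $g$
is not monotone, the score is not order sensitive, and so it is not a
mixture of threshold scores.

\medskip\noindent
{\em Vectors of quantiles and expectiles.} For the $\alpha$-quantile
take $V(t,F)=F(t)-\alpha$. For the $\alpha$-expectile take
$V(t,F)=\E_F\,|\one(Y\le t)-\alpha|(t-Y)$, so that
$V'(t,F)=\alpha+(1-2\alpha)F(t)$. Condition (\ref{eq:smooth}) holds on
the stated class, and there the evaluations $F\mapsto F(t)$ are linearly
independent. Except in the case of the mean, the functions $V(t,\cdot)$
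therefore span an infinite-dimensional space as $t$ ranges over any
interval. Among two distinct components at most one is the mean, so
Lemma 1 rules out ratio blocks.

\medskip\noindent
{\em Proof of Proposition 2.} Let $\cF$ be the class of the finitely
supported distributions of $Y=(Y_1,Y_2)$ on $\R^2$. With
$\rho(u)=u^2/2+u^4/4$, let $T_1$ and $T_2$ minimize the expectations of
\[
S_1(t,y)=\rho(t-y_1)\qquad\text{and}\qquad S_2(t,y)=\rho(t-y_1)-t\,y_2.
\]
Condition (\ref{eq:smooth}) holds, and the point measures show that $T$
has range $\R^2$. As $t$ ranges over any interval, the functions
$\rho'(t-y_1)$ span the four-dimensional space of polynomials of degree
at most three in $y_1$. By Lemma 1 there is no ratio block.

We have $V_2(t,F)=V_1(t,F)-\E_FY_2$, so $T_2(F)-T_1(F)$ has the sign of
$\E_FY_2$. Hence $x=T(F)$ minimizes $-\one(x_1<x_2)\,\E_FY_2$, and
\[
S(x,y)=S_1(x_1,y)+S_2(x_2,y)-\one(x_1<x_2)\,y_2
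\]
is strictly consistent for $T$. If $\E_FY_2\ne0$, the generalized
derivative $\partial_1\partial_2S(\cdot,F)$ is nonzero on every box that
meets the diagonal. No modification on a null set makes $S$ separable
there.

\end{document}
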